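\documentclass[pre,aps,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Hs}{\nabla\nabla}
\newcommand{\MA}{\mathcal{M}}

\begin{document}

\title{Stretching and wrinkle amplitude in floating curved sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curved sheet must wrinkle or stretch in order to lie on a flat liquid. Recent surface maps of such sheets show flat bands between the wrinkle domains, and amplitudes that seem to imply a loss of surface area. Here, we determine how a finite stretching modulus affects a shallow shell cut to any convex polygon. The total change in area is independent of curvature in every equilibrium, and is too small to explain the apparent loss. In the limit of short wavelength, stretching enters through a single length $\ell$, and we prove two-term laws for the wrinkle amplitude, with sharp constants and no assumed pattern. Negatively curved shells form taut bands of width $\sim\ell^{2/3}$ along their medial axis, which lower the mean-square amplitude at order $\ell^{4/3}$. Positively curved shells form a taut rim of width $\sim\ell$, which lowers it at order $\ell$. With no fitted parameters, the predicted bands are similar in size to the observed flat regions.
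\end{abstract}

\maketitle

\section{Introduction}

Thin sheets bend much more easily than they stretch, and so they usually wrinkle when confined~\cite{Cerda,Paulsen}. On a liquid, the wavelength is selected by a competition between the bending modulus $B$ and the gravitational stiffness $K_g$ of the bath. It is $\lambda=2\pi\Lambda$, where $\Lambda=(B/K_g)^{1/4}$. The amplitude has a geometric origin, since the wrinkles must store any area that does not fit into the footprint of the sheet.

Gaussian curvature, $\kappa$, creates such a misfit without any external load. Shells floated on water divide into domains of parallel wrinkles, whose layout depends on the outline of the shell and on the sign of $\kappa$~\cite{Aharoni,Albarran}. Tobasco showed that an effectively inextensible shell covers as much of the bath as it can, and solved this problem by the method of stable lines~\cite{Tobasco21}. Its predictions match the layout of wrinkles in many experiments~\cite{Tobasco22}. However, the stress in these solutions is singular on the medial axis for $\kappa<0$, and on the boundary for $\kappa>0$. The flattened regions seen in these places are treated as having zero width~\cite{Tobasco22}.

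Emerse and Goehring~\cite{EG} went on to measure complete height maps of square shells, of side $W$, by synthetic schlieren imaging. They found a root-mean-square (RMS) amplitude $A\sim|\kappa|^{1/2}$, with a prefactor that depends on the sign of $\kappa$. Taking $|\kappa|W^2/12$ as the relative excess area available for wrinkling, they concluded that their saddle-shaped films had lost about half of it. They also reported flat regions, about 5 mm in size, around the medial axis. Both findings were tentatively attributed to stretching, but no theory was available to test this.

The closest calculations that include stretching rely on rotational symmetry. Timounay \textit{et al.}~\cite{Timounay} used tension field theory to solve for a floating spherical cap, and predicted and measured its unwrinkled rim. For a flat disk on a sphere, Bella and Kohn~\cite{Bella} derived an energy in which stretching competes with the cost of wrinkles, while Davidovitch \textit{et al.}~\cite{Davidovitch} identified $2\sqrt{BK_g}$ as an effective tension and studied the unwrinkled core.

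Here we treat stretching for every convex polygon, and for both signs of curvature. We first show that a floating shell cannot lose area overall. We then find the first correction to the theory of stable lines, by proving upper and lower bounds that agree asymptotically. This gives the width and stress profile of the taut regions, and the amplitude of the wrinkles, in terms of the geometry of the medial axis. Finally, we compare these predictions with the published measurements.

\section{Model and Methods}

\subsection{Thin shells}

Consider a shallow shell whose rest shape is a smooth graph $p$ over a convex polygon $\Omega$, with constant curvature $\kappa=\det\Hs p\neq0$. It deforms by an in-plane displacement $\bm u$, and sits at a height $h$ above the level of the bath. Its strain and stress are
\begin{align}
\varepsilon&=e(\bm u)+\tfrac12\nabla h\otimes\nabla h-\tfrac12\nabla p\otimes\nabla p,\\
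\sigma&=\frac{Y}{1-\nu^2}\big[(1-\nu)\varepsilon+\nu(\tr\varepsilon)I\big],
\end{align}
where $e(\bm u)$ is the symmetrized gradient, $Y$ is the stretching modulus and $0\le\nu\le1/2$ is the Poisson ratio. We use the F\"oppl--von K\'arm\'an energy of Ref.~\cite{Tobasco21}, written for general $\nu$,
\begin{multline}
\mathcal E=\int_\Omega\Big[\tfrac12\sigma:\varepsilon+\tfrac12B\,\mathcal Q(\Hs h-\Hs p)\\
+\tfrac12K_gh^2+\gamma\big(\tfrac12|\nabla h|^2-\tr\varepsilon\big)\Big].
\label{eq:E}
\end{multline}
Here $\mathcal Q(T)=(1-\nu)|T|^2+\nu(\tr T)^2$. The last term is the surface tension, $\gamma>0$, times the area of bath uncovered by the deformation.

One consequence is immediate. Replacing $\bm u$ by $\bm u+\eta\bm x$ adds $\eta I$ to $\varepsilon$ and changes nothing else. Any equilibrium therefore has $\int(\tr\sigma-2\gamma)=0$, which is the classical mean stress theorem~\cite{Gurtin}. Since $\tr\varepsilon=(1-\nu)\tr\sigma/Y$ is the local change in area,
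\begin{equation}
\langle\tr\varepsilon\rangle=\frac{2(1-\nu)\gamma}{Y},
\label{eq:area}
\end{equation}
where $\langle\cdot\rangle$ is an average over $\Omega$. This holds for any curvature, wavelength or pattern. Local compression is always outweighed by extension elsewhere.

The quantities that do depend on curvature are the relative excess of the film's area over its footprint, $X=\langle\frac12|\nabla h|^2\rangle$, and the RMS amplitude, $A=\langle h^2\rangle^{1/2}$.

\subsection{Coarse-grained energy}
\label{sec:coarse}

We study minimizers of $\mathcal E$ as $\Lambda\to0$, with $Y$, $\kappa$, $\gamma$ and $BK_g$ fixed. The wrinkles are then described by the weak limit $m$ of $\frac12\nabla h\otimes\nabla h$, a positive semidefinite matrix-valued measure on $\Omega$. It is tied to the strain by Gauss' equation,
\begin{equation}
\nabla\cdot\nabla\cdot\cof(\varepsilon-m)=\kappa,
\label{eq:gauss}
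\end{equation}
where the cofactor, $\cof$, rotates a symmetric tensor by $90^\circ$. Subject to Eq.~\eqref{eq:gauss}, the limiting fields minimize
\begin{equation}
\mathcal U=\int_\Omega\big(\tfrac12\sigma:\varepsilon-\gamma\tr\varepsilon\big)+\Gamma\int_\Omega\tr m,
\label{eq:U}
\end{equation}
with $\Gamma=\gamma+2\sqrt{BK_g}$. Moreover,
\begin{equation}
\lim X=\lim\frac{A^2}{2\Lambda^2}=\langle\tr m\rangle .
\label{eq:amp}
\end{equation}
The argument is adapted from Tobasco~\cite{Tobasco21}. We include it because his theorem takes $\Gamma/Y\to0$, which removes the stretching that we wish to keep.

First, any pair $(\varepsilon,m)$ can be realized at a cost arbitrarily close to $\mathcal U$. Dilating slightly, by $\varepsilon(\bm x)\to c^{-2}\varepsilon(c\bm x)$ and likewise for $m$, and then mollifying, preserves Eq.~\eqref{eq:gauss} and makes both fields smooth. Then $\varepsilon=e(\bm u)+m-\frac12\nabla p\otimes\nabla p$ for a smooth $\bm u$. With a small error in $\varepsilon$, we can take $m$ to be constant on small squares. On each square, choose axes so that $m=\mathrm{diag}(m_1,m_2)$. Replace $m$ by $\bm q_\pm\otimes\bm q_\pm$, with $\bm q_\pm=(\sqrt{m_1},\pm\sqrt{m_2})$, on alternating thin stripes normal to the $x_2$ axis. The added shear is cancelled by a sawtooth displacement $u_1(x_2)$ of slope $\mp2\sqrt{m_1m_2}$. This can be cut off near the edges of the square, at a cost that vanishes with the stripe width. On each stripe take a smooth cutoff $\omega$, let $\vartheta=\hat{\bm q}\cdot\bm x/\Lambda$, and set
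\begin{equation}
h=2\Lambda|\bm q|\,\omega\cos\vartheta,\qquad
\bm u'=\tfrac12\Lambda|\bm q|^2\omega^2\hat{\bm q}\sin2\vartheta .
\end{equation}
Then $e(\bm u')+\frac12\nabla h\otimes\nabla h=\omega^2\bm q\otimes\bm q+O(\Lambda)$, while bending and gravity cost $2\sqrt{BK_g}\,\omega^2|\bm q|^2$ per unit area as $\Lambda\to0$. Letting $\omega\uparrow1$, and then refining the stripes and squares, gives $\limsup\min\mathcal E\le\inf\mathcal U$.

Conversely, minimizers now have bounded energy, so $\varepsilon$ and $\nabla h$ are bounded in $L^2$, and $h\to0$. Along a subsequence the weak limits exist and satisfy Eq.~\eqref{eq:gauss}. Let $0\le\omega\le1$ be a cutoff on $\Omega$ and put $v=\omega h$, for which $\int\mathcal Q(\Hs v)=\int(\Delta v)^2$. Up to vanishing terms, the bending and gravitational energies are at least
\begin{multline}
\sqrt{BK_g}\int|\nabla v|^2+\tfrac12\int\big(\sqrt B\,\Delta v+\sqrt{K_g}\,v\big)^2\\
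+\tfrac12K_g\int(1-\omega^2)h^2 .
\label{eq:equi}
\end{multline}
Letting $\omega\uparrow1$ shows that $\liminf\mathcal E\ge\mathcal U(\varepsilon,m)$, so the limit is a minimizer. There is no room for any further cost. In particular, no part of $\gamma\int|\nabla h|^2$ escapes to the boundary, and the last two terms of Eq.~\eqref{eq:equi} vanish in the limit. Hence $K_g\int v^2$ and $-\sqrt{BK_g}\int v\Delta v=\sqrt{BK_g}\int|\nabla v|^2$ have the same limit, which gives Eq.~\eqref{eq:amp}. We show next that $\langle\tr m\rangle$ is the same for all minimizers, so no subsequence is needed there.

\subsection{Stress potential}
\label{sec:dual}

For a given $m$, minimizing over $\varepsilon$ makes $\sigma-\gamma I$ free of divergence and of boundary traction. It therefore has an Airy potential~\cite{Gurtin},
\begin{equation}
\sigma=\gamma I-\Gamma\cof\Hs\psi,\qquad\psi\in H^2_0(\Omega),
\label{eq:airy}
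\end{equation}
where $H_0^2$ means that $\Hs\psi$ is square-integrable and that $\psi$ and $\nabla\psi$ vanish on the boundary. Define
\begin{equation}
\ell^2=\frac{\Gamma}{Y|\kappa|},\qquad\mu=\frac{\cof m}{|\kappa|},\qquad\chi=-\frac{\kappa}{|\kappa|}.
\end{equation}
Equation~\eqref{eq:gauss} becomes $\ell^2\Delta^2\psi+\nabla\cdot\nabla\cdot\mu=\chi$, whose solution we call $\psi_\mu$. Up to a constant, $\mathcal U=\Gamma|\kappa|P(\mu)$, with
\begin{equation}
P(\mu)=\int\tr\mu+\frac{\ell^2}{2}\int|\Hs\psi_\mu|^2 .
\end{equation}
The Poisson ratio has dropped out, since $\int(\Delta\psi)^2=\int|\Hs\psi|^2$ on $H^2_0$.

Call $\psi\in H_0^2$ \emph{admissible} if $\Hs\psi\le I$. This says that no compressive stress exceeds the wrinkling threshold, $2\sqrt{BK_g}$. The strictly concave functional
\begin{equation}
F(\psi)=\chi\int\psi-\frac{\ell^2}{2}\int|\Hs\psi|^2
\end{equation}
has a unique admissible maximizer, $\psi_\ell$. For any smooth $\psi$ of compact support, integration by parts gives
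\begin{equation}
P(\mu)-F(\psi)=\int\mu:(I-\Hs\psi)+\frac{\ell^2}{2}\int|\Hs(\psi_\mu-\psi)|^2 .
\label{eq:gap}
\end{equation}
Any admissible function can be approximated in $H^2$ by smooth admissible ones of compact support, by contracting and mollifying it. Thus $P(\mu)\ge F(\psi_\ell)$.

For the reverse inequality, note that $\psi=0$ satisfies the constraint strictly, in the $C^2$ norm. The multiplier theorem for convex programs~\cite{Luenberger} then provides a measure $\mu\ge0$ such that $F(\psi)+\int\mu:(I-\Hs\psi)\le F(\psi_\ell)$ for all smooth $\psi$ of compact support. This bound implies that $\psi_\mu$ exists in $H^2_0$, and letting $\psi\to\psi_\mu$ in Eq.~\eqref{eq:gap} gives $P(\mu)\le F(\psi_\ell)$.

Hence $\min P=F(\psi_\ell)$, and Eq.~\eqref{eq:gap} forces $\psi_\mu=\psi_\ell$ for every minimizer. The stress is therefore unique, even where the pattern is not. So is the stored area,
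\begin{equation}
M\equiv\int\tr\mu=F(\psi_\ell)-\frac{\ell^2}{2}\int|\Hs\psi_\ell|^2,
\label{eq:M}
\end{equation}
which sets the amplitude through $X=A^2/2\Lambda^2=|\kappa|M/|\Omega|$.

\section{Theory of taut bands}

\subsection{Geometry and main result}
\label{sec:main}

Let $d_i$ be the distance to the line of side $i$, let $\bm n_i=\nabla d_i$, and let $d=\min_id_i$. The medial axis $\MA$, where this minimum is attained more than once, is a tree of straight edges. These end at the corners of $\Omega$ or at interior vertices. On the edge between sides $i$ and $j$, we use coordinates $s$ along the edge and $t$ across it, so that
\begin{equation}
\bm n_{i,j}=\bm e_s\sin\beta\pm\bm e_t\cos\beta,\qquad0\le\beta<\pi/2 .
\end{equation}
The two sides are inclined to each other at an angle $2\beta$. The inscribed circle centered at $s$ has a radius $R(s)$, with $R'=\sin\beta$. Its two points of contact are joined by a chord parallel to $\bm e_t$, of half-length
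\begin{equation}
L(s)=R(s)\cos\beta .
\end{equation}
A step $ds$ moves this chord by $\cos^2\!\beta\,ds$, and moves each of its ends along the boundary by $dy=\cos\beta\,ds$. The chords of one edge fill an \emph{edge cell}, and the contact points of an interior vertex span a \emph{vertex cell}. Together, these cells tile $\Omega$~\cite{Tobasco21,Tobasco22}.

If $\psi$ is admissible and is extended by zero, then $|\bm x|^2/2-\psi$ is convex on the plane. It lies above its tangent planes at exterior points, and below its chords between boundary points. This gives $\psi_+\le\psi\le\psi_-$, where
\begin{equation}
\psi_-=\tfrac12d^2,\qquad\psi_+=\tfrac12\big(|\bm x-\bm c|^2-R^2\big),
\end{equation}
and $\bm c$ and $R$ are the center and radius of the inscribed circle whose chord, or vertex cell, contains $\bm x$. These are the stable-line potentials of Ref.~\cite{Tobasco21}, for $\kappa<0$ and $\kappa>0$, respectively. Using the one that matches the sign of $\kappa$, we define $M_0=\int|\psi_\pm|$ and
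\begin{equation}
G(\psi)=M_0-F(\psi)=\int|\psi-\psi_\pm|+\frac{\ell^2}{2}\int|\Hs\psi|^2 .
\label{eq:G}
\end{equation}
By Eq.~\eqref{eq:M}, $M\le M_0$ for every $\ell$. Our main result describes the approach to this limit. For any convex polygon, the following three statements hold as $\ell\to0$.

(i) The stored area is
\begin{subequations}
\label{eq:main}
\begin{align}
M&=M_0-(3\ell^2)^{2/3}\!\int_\MA\!L^{5/3}ds+o(\ell^{4/3}),&\kappa&<0,\\
M&=M_0-2\sqrt2\,\ell\int_\MA\!L^2ds+o(\ell),&\kappa&>0 .
\end{align}
\end{subequations}

(ii) The stress concentrates into bands of uniaxial tension. For $\kappa<0$ these occupy $|t|<b$, around the medial axis. For $\kappa>0$ they occupy $0<z<b$, where $z$ is the distance from a side, and $L$ and $\beta$ refer to the chord that ends there. Let $\sigma_*=Y|\kappa|f\,\bm\tau\otimes\bm\tau$ in the bands, and zero elsewhere, where $\bm\tau$ is the unit vector along a band and
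\begin{subequations}
\label{eq:bands}
\begin{align}
f&=\tfrac12(b^2-t^2),&b&=(3\ell^2L)^{1/3},&\kappa&<0,\label{eq:bandm}\\
f&=L(b-z)\cos\beta,&b&=\sqrt2\,\ell/\cos\beta,&\kappa&>0 .\label{eq:bandp}
\end{align}
\end{subequations}
Then $\|\sigma-\sigma_*\|/\|\sigma_*\|\to0$ in the $L^2$ norm.

(iii) The wrinkles that would cross a band are expelled from it. Let $\mathcal B$ be a fixed length of a band, away from its ends, with $b$ reduced by any fixed factor less than one. Then $\int_{\mathcal B}\bm\tau\cdot m\bm\tau=|\kappa|\,o(\ell^2)$. This integral measures the mean-square slope along the band, and in the stable-line solution it is of exact order $|\kappa|\ell^2$.

To prove these statements we find the minimum of $G$. Lengths are measured in units of the size of $\Omega$. We use a small parameter $\delta$, which is sent to zero after $\ell$, and write $\MA_\delta$ for the medial axis with a length $\delta$ removed from both ends of each edge.

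\subsection{Negative curvature}

\emph{Lower bound.} Let $\psi$ be admissible, and put $v=\psi_--\psi\ge0$. For small $\ell$ the segments $|t|\le b(s)$, with $s\in\MA_\delta$, are disjoint, and on them $d=R-|t|\cos\beta$. The slope of $\psi_-$ therefore drops by $2L$ at $t=0$, and elsewhere $\partial_t^2\psi_-=\cos^2\!\beta$. With $f$ from Eq.~\eqref{eq:bandm}, two integrations by parts give
\begin{equation}
\int_{-b}^bf\,\partial_t^2v\,dt=b\,[v(b)+v(-b)]-\int_{-b}^bv\,dt .
\end{equation}
The bracket is non-negative, so
\begin{equation}
\int_{-b}^bv\,dt\ge Lb^2-\tfrac23b^3+\int_{-b}^bf\,\partial_t^2\psi\,dt .
\end{equation}
We insert this into Eq.~\eqref{eq:G} and complete the square, using $\int f^2dt/2\ell^2=2b^5/15\ell^2=\frac25Lb^2$. The result is
\begin{equation}
G(\psi)\ge\frac35\int_{\MA_\delta}\!Lb^2ds+\frac{\ell^2}{2}\int|\Hs\psi-Z_\delta|^2-O(\ell^2),
\label{eq:lowm}
\end{equation}
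where $Z_\delta=-\ell^{-2}f\,\bm e_t\otimes\bm e_t$ on the segments and vanishes elsewhere.

\emph{Upper bound.} We must round off the ridge of $\psi_-=\min_i\psi_i$, where $\psi_i=d_i^2/2$, over a variable width, while keeping $\Hs\psi\le I$. For this we use a regularized minimum, a standard device of convex analysis,
\begin{align}
N(\xi_1,\xi_2;V)&=\frac34\int_{-1}^1\!\min\Big(\xi_1-\frac{\zeta V}{2},\xi_2+\frac{\zeta V}{2}\Big)(1-\zeta^2)\,d\zeta\nonumber\\
&=\frac{\xi_1+\xi_2}{2}-\frac V2\,g\Big(\frac{\xi_1-\xi_2}{V}\Big).
\end{align}
Here $g(r)=|r|$ for $|r|\ge1$, while for $|r|<1$
\begin{equation}
g''=\tfrac32(1-r^2),\qquad g-rg'=\tfrac38(1-r^2)^2 .
\label{eq:g}
\end{equation}
The function $N$ is jointly concave, non-decreasing in $\xi_1$ and $\xi_2$, and non-increasing in $V$. Adding a constant to both $\xi_1$ and $\xi_2$ adds it to $N$. It lies within $V$ of the true minimum, and equals it when $|\xi_1-\xi_2|\ge V$.

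Let $V=\ell^{2/3}V_0(\bm x)$, where $V_0$ is smooth and is positive except at the corners. We take $V_0$ to be constant near each interior vertex, and equal to $|\bm x-\bm x_c|^2$ near each corner $\bm x_c$. Set $\Psi_1=\psi_1$ and $\Psi_k=N(\Psi_{k-1},\psi_k;V)$, and let $\Psi$ be the result after all of the sides have been included.

The gap between the smallest and third smallest $\psi_i$ grows at least linearly with distance from the interior vertices, because three distinct unit vectors cannot have equal components along one direction. Outside disks of radius $O(\ell^{2/3})$ around these vertices, $\Psi$ therefore reduces to $N(\psi_i,\psi_j;V)$ for the two nearest sides. Since $\psi_i-\psi_j=2Lt$, it differs from $\psi_-$ only where $r=2Lt/V$ satisfies $|r|<1$. This is a band of half-width $a\simeq V/2L$, which narrows to a thin wedge inside each corner. There $\Psi$ is homogeneous of degree two. Thus $\Psi\in H_0^2$.

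Next, we check the constraint. Each $\psi_i-|\bm x|^2/2$ is concave, so $\Psi-|\bm x|^2/2$ is concave wherever $V$ is convex. This covers fixed neighborhoods of the corners and vertices. In the rest of a band, differentiation gives
\begin{multline}
I-\Hs\Psi=\frac{1-g'}{2}(I-\bm n_i\otimes\bm n_i)+\frac{1+g'}{2}(I-\bm n_j\otimes\bm n_j)\\
+\tfrac12g''V\,\nabla r\otimes\nabla r+\tfrac12(g-rg')\Hs V,
\label{eq:hessm}
\end{multline}
with $V\nabla r=2L\bm e_t+O(\ell^{2/3})$. The first three terms are positive semidefinite. One of the first two has a weight of at least $1/2$, and it projects onto a direction that is not parallel to $\bm e_t$, as $\cos\beta>0$. Together with the third term, it is bounded below by $c(1-r^2)I$ for some $c>0$. By Eq.~\eqref{eq:g}, the last term is only $O(\ell^{2/3})(1-r^2)^2$. Hence $\Psi$ is admissible for small $\ell$.

It remains to evaluate $G(\Psi)$. The vertex disks have area $O(\ell^{4/3})$, and in them $\psi_--\Psi=O(\ell^{2/3})$ and $\Hs\Psi=O(\ell^{-2/3})$. They contribute $O(\ell^2)$, as does the region outside the bands. Within a band, to leading order, $\psi_--\Psi=La\,(g-|r|)$ and $|\Hs\Psi|=Lg''/a$. Since $\int(g-|r|)\,dr=1/5$ and $\int(g'')^2dr=12/5$,
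\begin{equation}
G(\Psi)=\int_\MA\Big(\frac{La^2}{5}+\frac{6\ell^2L^2}{5a}\Big)ds+o(\ell^{4/3}).
\label{eq:upm}
\end{equation}
The integrand has its minimum, $\frac35Lb^2$, at $a=b$. We choose $V_0$ so that $a=b$ on $\MA_\delta$. On the remaining end pieces we interpolate between this choice and the forms required above. The integrand is then at most a constant times $\ell^{4/3}$, uniformly in $\delta$. This includes the corners, where $L\propto s$ and $a$ lies between multiples of $\ell^{2/3}s$ and $\ell^{2/3}s^{1/3}$. The end pieces therefore cost $O(\delta)\ell^{4/3}$. Comparison with Eq.~\eqref{eq:lowm} gives
\begin{equation}
\min G=\tfrac35(3\ell^2)^{2/3}\int_\MA L^{5/3}ds+o(\ell^{4/3}).
\label{eq:Gm}
\end{equation}

\subsection{Positive curvature}

The potential $\psi_+$ has a continuous gradient, $\bm x-\bm c$. In an edge cell $\psi_+=(t^2-L^2)/2$ and $I-\Hs\psi_+=\bm e_s\otimes\bm e_s/\cos^2\!\beta$, while in a vertex cell $\Hs\psi_+=I$. It vanishes on the boundary, but leaves it with a slope $-R$, which an admissible function cannot do.

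\emph{Lower bound.} Now put $v=\psi-\psi_+\ge0$. This is concave along each chord, since $\partial_t^2\psi\le1=\partial_t^2\psi_+$. For $s\in\MA_\delta$, let $\bm x_1$ and $\bm x_2$ be the points of the chord at a distance $b$ from the two sides, with $b$ from Eq.~\eqref{eq:bandp}. They lie at $|t|=L-b/\cos\beta$. For small $\ell$, concavity gives
\begin{equation}
\int v\,dt\ge(1-\delta)L\,[v(\bm x_1)+v(\bm x_2)].
\end{equation}
Summing over the chords, $\int v\ge(1-\delta)\int L\cos\beta\,v(\bm x_k)\,dy$, where the integral runs along both sides of every edge cell. At these points $\psi_+=-Rb+O(\ell^2)$. We evaluate $\psi$ by integrating along the perpendicular from the side, where $\psi=\partial_z\psi=0$, to find
\begin{equation}
L\cos\beta\,v(\bm x_k)=L^2b+\int_0^bf\,\partial_z^2\psi\,dz+O(\ell^2).
\end{equation}
These perpendiculars are disjoint, and $\int f^2dz/2\ell^2=L^2b/3$. Completing the square, and using $b\,dy=\sqrt2\,\ell\,ds$,
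\begin{equation}
\frac{G(\psi)}{1-\delta}\ge\frac{4\sqrt2}{3}\ell\int_{\MA_\delta}\!L^2ds+\frac{\ell^2}{2}\int|\Hs\psi-Z_\delta|^2-O(\ell^2).
\label{eq:lowp}
\end{equation}
Here $Z_\delta=-\ell^{-2}f\,\bm n\otimes\bm n$ on the perpendiculars, whose direction is $\bm n$, and vanishes elsewhere. The value of $L$ in this $f$ belongs to the chord through $\bm x_k$. It differs from the value used in statement (ii) by a negligible $O(\ell)$.

\emph{Upper bound.} Let $V=\ell V_0$, where $V_0>0$ is smooth and is constant along each chord. We take $V_0=\delta$ on the vertex cells and near both ends of every edge cell. With $r=-\psi_+/V$, define
\begin{equation}
\Psi=-Vk(r),\qquad k(r)=\int_0^12(1-\zeta)\max(r-\zeta,0)\,d\zeta .
\end{equation}
Thus $k=r^2-r^3/3$ for $r\le1$, and $k=r-1/3$ for $r\ge1$. Since $\Psi$ vanishes quadratically at the boundary, it lies in $H_0^2$. Also, $|\bm x|^2/2-\Psi$ is an average over $\zeta$ of
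\begin{equation}
\max\big(\tfrac12|\bm x|^2,\ \tfrac12|\bm x|^2-\psi_+-\zeta V\big).
\end{equation}
The second entry is convex for small $\ell$. Its gradient is continuous, and its Hessian is $[\cos^{-2}\!\beta+O(\ell)]\,\bm e_s\otimes\bm e_s$ in the edge cells and zero in the vertex cells. Hence $\Psi$ is admissible.

Write $a=V/R$ for the width of the layer $r<1$. Everywhere $0\le\Psi-\psi_+\le V/3$, and $V/3$ integrates to $\frac23\int aL^2\cos\beta\,ds$ over the edge cells, plus $O(\delta)\ell$ over the vertex cells. The Hessian follows from
\begin{multline}
I-\Hs\Psi=(1-k')I+k'(I-\Hs\psi_+)\\
+k''V\,\nabla r\otimes\nabla r+(k-rk')\Hs V .
\label{eq:hessp}
\end{multline}
Only the third term is unbounded, and it is confined to the layer, where $V\nabla r=-\nabla\psi_++O(\ell)$. We integrate its square over the level curves of $r$, which converge to the boundary. As $\int(k'')^2dr=4/3$, this gives $\frac43\oint(R^3/V)\,dy$ to leading order. Altogether,
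\begin{equation}
G(\Psi)\le\frac23\int_\MA L^2\Big(a\cos\beta+\frac{2\ell^2}{a\cos\beta}\Big)ds+O(\delta)\ell+o(\ell).
\end{equation}
The integrand is least at $a=b$. We make this choice except on end pieces of length $\delta^2$, where $V_0$ is interpolated to $\delta$ at a cost of $O(\delta)\ell$. Comparison with Eq.~\eqref{eq:lowp} gives
\begin{equation}
\min G=\frac{4\sqrt2}{3}\,\ell\int_\MA L^2ds+o(\ell).
\label{eq:Gp}
\end{equation}

\subsection{Stored area, stress and slope}

In both cases $G_\ell\equiv\min G$ is asymptotic to a multiple of $\ell^\alpha$, with $\alpha=4/3$ or $1$. Let $Q=\int|\Hs\psi_\ell|^2$. Using $\psi_\ell$ as a trial function at another length $\ell'$ gives
\begin{equation}
G_{\ell'}\le G_\ell+\tfrac12(\ell'^2-\ell^2)Q .
\end{equation}
Take $\ell'^2=(1\pm\eta)\ell^2$, and let $\ell\to0$ and then $\eta\to0$. This shows that $\ell^2Q/2G_\ell\to\alpha/2$. By Eq.~\eqref{eq:M}, $M=M_0-(1+\alpha/2)G_\ell+o(\ell^\alpha)$. With Eqs.~\eqref{eq:Gm} and \eqref{eq:Gp}, this proves statement (i).

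For (ii), apply Eqs.~\eqref{eq:lowm} and \eqref{eq:lowp} to $\psi_\ell$. Their first terms already account for $G_\ell$, so
\begin{equation}
\ell^2\int|\Hs\psi_\ell-Z_\delta|^2\le O(\delta)\ell^\alpha+o(\ell^\alpha).
\end{equation}
Restoring the end pieces changes $Z_\delta$ by an amount that obeys the same bound. The full field $Z$ has $\ell^2\int|Z|^2$ of exact order $\ell^\alpha$, and $\sigma_*=-\Gamma\cof Z$. The uniform stress in Eq.~\eqref{eq:airy} is negligible in comparison, and (ii) follows.

For (iii), apply Eq.~\eqref{eq:gap} to a minimizing $\mu$ and to the smooth approximations of $\Psi$. Their Hessians converge locally uniformly in $\mathcal B$, so
\begin{equation}
\int_{\mathcal B}\mu:(I-\Hs\Psi)\le G(\Psi)-G_\ell\le O(\delta)\ell^\alpha+o(\ell^\alpha).
\end{equation}
In $\mathcal B$, $|r|$ is bounded away from one. Equations~\eqref{eq:hessm} and \eqref{eq:hessp} then give $I-\Hs\Psi\ge(c/b)\,\bm n\otimes\bm n$, where $\bm n$ is normal to the band and $c>0$ is independent of $\delta$. Since $b\ell^\alpha\sim\ell^2$ for both signs, $\int_{\mathcal B}\bm n\cdot\mu\bm n=o(\ell^2)$. This proves (iii), because $\bm\tau\cdot m\bm\tau=|\kappa|\,\bm n\cdot\mu\bm n$. For comparison, the stable-line solutions have $\bm n\cdot\mu\bm n=t^2/2$ for $\kappa<0$, and $\bm n\cdot\mu\bm n\simeq Lz\cos\beta$ for $\kappa>0$.

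\subsection{Validation}

Two symmetric cases provide checks. For an infinite strip $|t|<R$ with $\kappa<0$, and $b=(3\ell^2R)^{1/3}\le R$, the fields
\begin{equation}
\psi''=1-\frac{\max(b^2-t^2,0)}{2\ell^2},\quad\mu_{tt}=\frac{\max(t^2-b^2,0)}{2}
\end{equation}
solve the problem exactly. They satisfy $(\ell^2\psi''+\mu_{tt})''=1$, $\int\psi''dt=0$ and $\mu_{tt}(1-\psi'')=0$. Here the band is perfectly flat. The stored area per unit length is
\begin{equation}
\tfrac13R^3-Rb^2+\tfrac23b^3,
\label{eq:strip}
\end{equation}
and its first two terms agree with Eq.~\eqref{eq:main}.

For $\kappa>0$, Eq.~\eqref{eq:bandp} can be written as $b^2=2\ell^2R/S$, where $S=L\cos\beta$ is the area of shell served by a unit length of rim. A disk is not covered by our proof, but it has $S=R/2$, and so this balance suggests $b=2\ell$. When $\Gamma=\gamma$, that is the rim width derived and measured in Ref.~\cite{Timounay}.

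\section{Results and Discussion}

For a square, the medial axis consists of four half-diagonals, with $\beta=\pi/4$, $L=s/2$ and $0<s<W/\sqrt2$. Integrating the stable-line potentials gives $M_0=W^4/48$ for $\kappa<0$. For $\kappa>0$ the central cell gives $W^4/24$ and the corner cells give $W^4/96$. Since $2\pi^2A^2/\lambda^2=X$, Eq.~\eqref{eq:main} yields the amplitude laws
\begin{subequations}
\label{eq:square}
\begin{align}
\frac{2\pi^2A^2}{\lambda^2}&\simeq\frac{|\kappa|W^2}{48}\bigg[1-3^{8/3}\Big(\frac\ell W\Big)^{4/3}\bigg],&\kappa&<0,\\
\frac{2\pi^2A^2}{\lambda^2}&\simeq\frac{5\kappa W^2}{96}\bigg[1-\frac{32}{5}\frac\ell W\bigg],&\kappa&>0 .
\end{align}
\end{subequations}
The prefactors are implicit in Ref.~\cite{Tobasco21}, and the corrections in brackets are new. The prefactors are also upper limits, for all $\ell$.

We compare these laws with the data of Ref.~\cite{EG} in Table~\ref{tab}. Those films had $W=50$ mm, $\nu=1/2$, $Y=220$--$260$ N/m and $B=(2.4$--$4.0)\times10^{-7}$ N\,m. On water, $\Gamma=0.17$--$0.20$ N/m and $\Gamma/Y\simeq7.6\times10^{-4}$. More than half of $\Gamma$ comes from the wrinkling threshold, rather than from surface tension.

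\begin{table}[t]
\caption{\label{tab}Predictions for the square films of Ref.~\cite{EG}, with no fitted parameters. For saddles, $b$ is the half-width of a band, from the middle of a half-diagonal to the center of the film, over all of the films. For spheres it is the width of the rim. The last four rows give $X$ in units of $|\kappa|W^2/12$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Saddles & Spheres\\
\colrule
$|\kappa|$ (m$^{-2}$) & 110--360 & 200--1100\\
$\ell$ (mm) & 1.5--2.6 & 0.8--1.9\\
$b$ (mm) & 4--7 & 1.7--3.9\\
\colrule
Upper limit & 1/4 & 5/8\\
Two terms, Eq.~\eqref{eq:square} & 0.16--0.21 & 0.47--0.56\\
Measured from $A$~\cite{EG} & $0.27\pm0.04$ & $0.95\pm0.21$\\
Measured from area~\cite{EG} & $0.50\pm0.04$ & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

The first conclusion concerns the apparent loss of area. Losing half of $|\kappa|W^2/12$ would shrink the saddle-shaped films by 1--4\%. Equation~\eqref{eq:area} instead gives an expansion of $\gamma/Y\simeq0.03\%$, and this does not rely on any limit of $\Lambda$ or $\ell$. The discrepancy lies in the reference value. When the two principal curvatures have equal magnitudes, $|\kappa|W^2/12$ is the excess of the shell's area over its vertical projection. A floating film is free to spread beyond that projection, and the wrinkles store only what is left. At leading order this is $1/4$ of the reference value for a saddle, and $5/8$ for a sphere. The ratio of these, $5/2$, can be compared with the ratio of the measured amplitude slopes, $3.5\pm0.9$. A strong dependence on the sign of $\kappa$ is thus expected even without stretching.

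The second conclusion is that stretching does provide a mechanism for the flat regions. Each band on the medial axis carries a total tension $Y|\kappa|\int f\,dt=2\Gamma L$. This force is independent of $Y$, and a film of finite stiffness must spread it over a finite width. For the experimental saddles we find $b=4$--$7$ mm, similar to the reported size of about 5 mm. Equation~\eqref{eq:bands} makes more specific predictions, which have yet to be tested. The bands should widen as the cube root of the distance from a corner, and should narrow as $|\kappa|^{-1/3}$. On a positively curved square, the rim should instead have a uniform width of $2\ell\propto\kappa^{-1/2}$, away from the corners and the midpoints of the sides.

The comparison has limits. Our amplitude laws take $\Lambda\to0$ first and $\ell/W\to0$ second, and we have not estimated the error at finite $\Lambda$. The films of Ref.~\cite{EG} are only about three wavelengths across, $b$ is less than a wavelength, and the most curved films are not shallow. The measured amplitude slopes lie within about 1.5 quoted uncertainties of our upper limits, but above the two-term values. Equation~\eqref{eq:strip} suggests that two terms overstate the correction when the bands are wide. The direct measurement of area for the saddles is twice our upper limit, and we do not explain it. Note, however, that this is a surplus of wrinkle area, where a deficit had been inferred. Finally, statement (iii) removes the wrinkles that cross a band. We have shown that the band is flat in every direction only for the strip.

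\section{Summary and Conclusions}

We have determined how stretching modifies the wrinkling of a floating shallow shell. The film's total area changes by a small, positive amount that is independent of its curvature. The area stored in its wrinkles, and hence their amplitude, follows the two-term laws of Eq.~\eqref{eq:main} for any convex polygon. These laws extend the theory of stable lines~\cite{Tobasco21,Tobasco22} to the next order, and replace the scaling relation of Ref.~\cite{EG} with explicit coefficients. The sign of the curvature decides both where the film is pulled taut and the exponent of the correction. Saddles form bands along the medial axis, with a parabolic stress profile, while spherical shells form a rim, with a linear one.

Thinner films, for which $\Lambda\ll b\ll W$, would allow a sharper test. Their surfaces could be mapped by synthetic schlieren imaging~\cite{EG}, including its recent extensions to steep slopes~\cite{Zhang}. Adding surfactant would vary $\ell$ while leaving the film and its outline unchanged. Curved outlines, curvature of mixed sign, and corrections at finite wavelength remain open.

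\end{document}
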